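\documentclass[prx,a4paper,aps,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The time--memory trade-off of quantum cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum system that collides with thermal machines can be cooled much further if a memory is carried between collisions. The lowest reachable temperature is known when the number of collisions is unlimited. Here we determine the optimal error exponent after any number $n$ of collisions, for every target dimension and machine spectrum, to leading order in the memory dimension $d_L$. The exponent solves a Hamilton--Jacobi equation, and the known limit is its late-time value. That limit is reached abruptly, at $n=t_*d_L$. For qubit machines of gap $\mathcal E$, with at most four fresh qubits per collision, $t_*=\beta\mathcal E/\ln\cosh(\beta\mathcal E/2)$. This fixes the number of rounds that optimal heat-bath algorithmic cooling needs. With five or more fresh qubits, $t_*$ is strictly larger. Lastly, we find the least memory with which sequential collisions achieve the exponent of a global unitary on all the machines: $\lceil\log_2n\rceil$ qubits always suffice.
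\end{abstract}
\maketitle

\section{Introduction}

The Third Law forbids the preparation of a pure state with finite resources, and its quantitative versions ask how the residual error depends on the resources spent~\cite{Janzing,Masanes}. In a cyclic refrigerator two resources stand out: the number of cycles, and the size of the register that stays under control between them.

The second is well understood when the first is infinite. Schulman, Mor and Weinstein identified the optimal protocol of heat-bath algorithmic cooling (HBAC)~\cite{Schulman}, whose limit was found in Refs.~\cite{RaeisiMosca,Rodriguez}. Clivaz \emph{et al.} treated arbitrary targets and machines~\cite{Clivaz}. Taranto \emph{et al.} added memory and showed that the error exponent is proportional to the memory dimension, and hence exponential in the number of memory carriers~\cite{Taranto}. Building on Ref.~\cite{RaeisiMosca}, Mishra and Senthilkumar recently characterized the states reachable from any full-rank input, together with the least dissipation~\cite{Mishra}. All of these limits allow unboundedly many cycles. At the other extreme, dynamic cooling uses finitely many machines but controls all of them at once~\cite{Allahverdyan,Bassman,Xuereb}.

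Less is known when both resources are finite. The sorting protocol is optimal at every step~\cite{Schulman,Taranto}, but it acts nonlinearly on the spectrum, and its rate of convergence was left open in Ref.~\cite{Clivaz}. The estimates we know of are one-sided. They include mixing-time bounds for a fixed, slower protocol~\cite{RaeisiKM,Taranto} and entropic lower bounds on the number of resets at small polarization~\cite{Brassard}.

Here we prove matching bounds on the error exponent for all numbers of cycles. The resulting law contains the exponent of Ref.~\cite{Taranto} and that of dynamic cooling as its two extreme regimes, and it locates the boundary of each.

\section{Task: Cooling in finitely many steps}

The target $S$ has dimension $d_S\ge2$. For $1\le i<d_S$, let $\eps_n^{(i)}$ be the smallest population outside its $i$ lowest energy levels that can be achieved in $n\ge1$ steps. The ground state error is $\eps_n:=\eps_n^{(1)}$. One protocol minimizes all these populations at once (Appendix~\ref{app:rec}), so together they describe the coldest reachable state in the sense of majorization. For a qubit target, $-\ln\eps_n$ is asymptotically the energy gap divided by the final temperature.

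\section{Framework: Collisions with a finite memory}

We use the collision model of Ref.~\cite{Taranto}. At each step, $S$ interacts with $k$ machines of dimension $d_M$ and largest gap $\mathcal E_{\max}$. Of these, $\ell<k$ form a memory $L$ that is kept. The other $k-\ell$ form a reset system $R$, which arrives in its thermal state $\tau_R$ at inverse temperature $\beta$ and is discarded afterwards. Each step is an arbitrary unitary on $SLR$, and different steps may use different unitaries.

The internal structure of $L$ and $R$ will not matter. We allow any memory dimension $d_L$ and put $d=d_Sd_L$. The eigenvalues of $\tau_R$ are $r_1\ge\dots\ge r_m>0$, not all equal. Define
\begin{equation}
\gamma:=\ln\frac{r_1}{r_m},\qquad \eta:=-\frac1m\sum_{a=1}^m\ln(mr_a).
\end{equation}
For identical machines, $d_L=d_M^\ell$ and $\gamma=\beta(k-\ell)\mathcal E_{\max}$. The number $\eta$ is the relative entropy of the maximally mixed state with respect to $\tau_R$. The initial state $\varrho^{(0)}$ of $SL$ has smallest eigenvalue $p_{\min}$. If it is thermal, then $\ln(1/p_{\min})=O(\ell)=O(\ln d_L)$.

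Let $\varrho_\theta$ be a state of $SL$ with eigenvalues proportional to $e^{-\theta j}$, $j=0,\dots,d-1$. By Theorem~1 of Ref.~\cite{Taranto}, if $\varrho^{(0)}\prec\varrho_\gamma$, then
\begin{equation}\label{eq:old}
\lim_{n\to\infty}\eps_n=\eps^*:=\frac{e^{-\gamma d_L}-e^{-\gamma d}}{1-e^{-\gamma d}}.
\end{equation}
This depends on $R$ only through $\gamma$. At finite times the whole spectrum enters, through the \emph{rate function}
\begin{equation}\label{eq:h}
h(\theta):=\max_{b\in\mathbb Z^m,\ \sum_ab_a=0}h_b(\theta),\qquad h_b(\theta):=-\ln\sum_ar_ae^{-\theta b_a}\qquad(\theta>0).
\end{equation}
We set $h(\theta)=\eta$ for $\theta\le0$. The function $h$ is continuous, takes values in $[0,\eta]$, and vanishes exactly for $\theta\ge\gamma$ (Appendix~\ref{app:h}). It is the rate at which optimal collisions drain a part of the spectrum where consecutive eigenvalues have ratio $e^{-\theta}$. Three constants derived from it will appear:
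\begin{equation}
v_+:=\sup_{0<\theta\le\gamma}\frac{\eta-h(\theta)}{\theta},\qquad
v_-:=\inf_{0\le\theta<\gamma}\frac{h(\theta)}{\gamma-\theta},\qquad
v_1:=\mu(r_1-r_m).
\end{equation}
Here $\mu$ is the smaller of the multiplicities of $r_1$ and $r_m$. One has $0<v_-\le\eta/\gamma\le v_+\le1-1/m$.

\section{Cooling with finite time and memory}

\subsection{Finite-time cooling law}

Let $\bar h(\theta):=\max_{\theta'\ge\theta}h(\theta')$, and put
\begin{equation}\label{eq:G}
G(x,t):=\min_{0\le\theta\le\gamma}\,[\theta x+t\,h(\theta)],\qquad
\bar G(x,t):=\min_{0\le\theta\le\gamma}\,[\theta x+t\,\bar h(\theta)].
\end{equation}

\begin{thm}[Finite-time cooling law]\label{thm:law}
Fix $d_S$ and $\tau_R$. The problem
\begin{equation}\label{eq:HJ}
\partial_tW=h(\partial_xW),\qquad W(0,t)=W(x,0)=0,
\end{equation}
has a unique Lipschitz viscosity solution on $[0,d_S]\times[0,\infty)$ with a state constraint at $x=d_S$ (Definition~\ref{def:visc}).

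\noindent i) Let $d_L\to\infty$, with any initial states such that $\ln(1/p_{\min})=o(d_L)$. Then, uniformly in $n$ and for $1\le i<d_S$,
\begin{equation}\label{eq:law}
-\ln\eps_n^{(i)}=d_L\,W(i,n/d_L)+o(d_L).
\end{equation}

\noindent ii) The solution satisfies
\begin{equation}\label{eq:sandwich}
G(x,t)\le W(x,t)\le\bar G(x,t)\le G(x,2t).
\end{equation}
Moreover, $W(x,t)=G(x,t)$ if $t\le d_S/v_+$, or if the minimum defining $G(x,t)$ is attained at $\theta=0$ or at some $\theta\ge\gamma/2$.
\end{thm}

\noindent\emph{Sketch of proof.} Let $T_n(j)$ be the weight of the optimal $SL$ state outside its $j$ largest eigenvalues. A sorting step acts on $T_n$ by a minimization over integer vectors. This operation preserves order, and away from the boundaries it multiplies $e^{-\theta j}$ by $e^{-h(\theta)}$. It is therefore a monotone difference scheme for Eq.~\eqref{eq:HJ}. The obstacle is that the scheme becomes nonlocal where the spectrum is flat. We remove it by showing that sorting preserves two-sided bounds on the ratios of consecutive eigenvalues, so an arbitrarily small tilt of the initial state keeps the scheme local forever. A comparison principle then gives convergence and the bounds. See Appendix~\ref{app:law}. \qed

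Several remarks are in order. First, $W(i,t)=\gamma i$ for $t\ge i/v_-$, which recovers the exponents of the asymptotic state of Ref.~\cite{Taranto}. Second, no majorization hypothesis on the input is needed. Third, the law can be attained without knowing the input. Every state is bounded by $d$ times the maximally mixed state, so the permutations that are optimal for the latter achieve the exponent~\eqref{eq:law} on all inputs.

A global unitary on $SL$ and all $n$ reset systems achieves error $e^{-n\eta+o(n)}$ (Appendix~\ref{app:finite}; see Ref.~\cite{Allahverdyan} for qubits). Theorem~\ref{thm:law} tells us how much memory is needed to match this.

\begin{cor}[Least memory for the full rate]\label{cor:memory}
In the setting of Theorem~\ref{thm:law}, let $n/d_L\to t\in(0,\infty)$. Then $-n^{-1}\ln\eps_n\to\eta$ if and only if $t\le1/v_+$.
\end{cor}

The critical memory dimension is thus $v_+n$. Since $v_+<1$, a memory of $\lceil\log_2n\rceil$ qubits suffices at every temperature and for every kind of machine, even if it starts maximally mixed.

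\subsection{Sharp threshold for reaching the asymptotic limit}

Let $t_*:=\min\{t:W(1,t)=\gamma\}$. Beyond this time, the bound~\eqref{eq:old} is attained with the correct prefactor as well as the correct exponent.

\begin{thm}[Sharp threshold]\label{thm:cutoff}
In the setting of Theorem~\ref{thm:law}, suppose that $\varrho^{(0)}\prec\varrho_\gamma$ and $n/d_L\to t<\infty$. Then
\begin{equation}
\frac{\eps_n}{\eps^*}\longrightarrow\begin{cases}\infty,&t<t_*,\\[2pt]1,&t>t_*,\end{cases}
\end{equation}
exponentially fast in $d_L$. The threshold obeys
\begin{equation}\label{eq:tstar}
\max\Big\{\frac\gamma\eta,\ \frac1{v_1},\ \frac1{2v_-}\Big\}\le t_*\le\frac1{v_-}.
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:cutoff}, where we also check that thermal inputs satisfy the hypothesis for all large $\ell$. For qubit machines the results take a simple form (Appendix~\ref{app:qubit}).

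\begin{cor}[Qubit machines]\label{cor:qubit}
Let $d_M=2$, $\omega=\beta\mathcal E_{\max}$ and $\kappa=k-\ell$. If $\kappa\le4$, then for every $d_S$ and every $\omega>0$,
\begin{equation}\label{eq:qubit}
-\ln\eps_n^{(i)}=\kappa\min\Big\{i\,\omega\,2^\ell,\ n\ln\cosh\frac\omega2\Big\}+o(2^\ell),\qquad
t_*=\frac{\omega}{\ln\cosh(\omega/2)}.
\end{equation}
If $\kappa\ge5$, then $t_*$ is strictly larger than this value, again for every $d_S$ and $\omega$. For all $\kappa$, $t_*\ge(1+e^{-\omega})^\kappa$.
\end{cor}

With up to four fresh qubits, the exponent is set by whichever of time and memory is scarcer. From five onwards, there is a range of times in which the two constraints together cost strictly more than either alone.

\subsection{Bounds at finite size}

The same method gives bounds that involve no limit. For $0\le x\le d$, let $\Lambda_n(x)$ be the weight of $\varrho^{(0)}\otimes\tau_R^{\otimes n}$ outside its $xm^n$ largest eigenvalues, interpolated linearly. The best global unitary has error $\Lambda_n(d_L)$.

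\begin{thm}[Finite-size bounds]\label{thm:finite}
i) For all $n$, $d_L$ and $\theta>0$,
\begin{equation}\label{eq:finlow}
\eps_n\ge c\,\frac{e^{-\theta d_L-nh(\theta)}-e^{-\theta d}}{1-e^{-\theta d}},
\end{equation}
with $c=p_{\min}$ for any input, and with $c=1$ if $\varrho^{(0)}\prec\varrho_\theta$.

\noindent ii) For $d_L\ge n$ and any input, $\Lambda_n(d_L)\le\eps_n\le\Lambda_n(d_L-n)$.

\noindent iii) Let $n\to\infty$ with $n/d_L\to0$ and $\ln(1/p_{\min})=o(\sqrt n)$. Then both $-\ln\eps_n$ and $-\ln\Lambda_n(d_L)$ equal
\begin{equation}
n\eta+\sigma\sqrt n\,\Phi^{-1}(1/d_S)+o(\sqrt n),
\end{equation}
where $\sigma^2$ is the variance of $\ln r_a$ for uniformly distributed $a$, and $\Phi$ is the standard normal distribution function.
\end{thm}

The bound $\eps_n\ge\eps^*$ of Ref.~\cite{Taranto} is the case $\theta=\gamma$ of Eq.~\eqref{eq:finlow}. Part iii) shows that slightly more than $\log_2n$ memory qubits match global control even to second order.

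\section{Relation to heat-bath algorithmic cooling}

In HBAC, $L$ is the compression register and the sorting protocol is the partner-pairing algorithm~\cite{Schulman,Taranto}. The standard setting has one reset qubit and $\ell$ compression qubits. By Theorem~\ref{thm:cutoff} and Corollary~\ref{cor:qubit}, the error first comes within any fixed factor greater than one of its limit after
\begin{equation}
(1+o(1))\,\frac{\omega\,2^\ell}{\ln\cosh(\omega/2)}
\end{equation}
rounds, and no algorithm in this model is faster. The coefficient of $2^\ell$ behaves as $8/\omega$ at high temperature and tends to $2$ at low temperature. It is independent of the target dimension, whereas the mixing-time bound of Ref.~\cite{Taranto} grows linearly with $d_S$.

Raeisi and Mosca remarked that the inner levels of the reset system leave the limit unchanged but could affect the running time~\cite{RaeisiMosca}. The function $h$ captures this effect exactly at leading order. For instance, using $\kappa$ reset qubits multiplies the limiting exponent by $\kappa$, but the time needed to reach it grows exponentially in $\kappa$.

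\section{Conclusions}

We have determined the optimal cooling exponent as a joint function of time and memory. The exponential advantage of memory found in Ref.~\cite{Taranto} requires a number of collisions that is also exponential in $\ell$, with a sharp constant. Conversely, for a budget of $n$ collisions, a logarithmic number of memory carriers already gives the rate of global control.

Some questions remain. We have not estimated the remainder in Eq.~\eqref{eq:law}. Outside the cases in Theorem~\ref{thm:law}~ii), $W$ is fixed by Eq.~\eqref{eq:HJ} and bracketed by Eq.~\eqref{eq:sandwich}, but we have no closed form for it. Finally, we count collisions and treat each unitary as free and perfect. Gate counts, dissipation~\cite{Mishra} and noise~\cite{Li} impose further constraints.

\appendix

\section{A recursion for tail sums}\label{app:rec}

The \emph{tail} of a spectrum $p_1\ge\dots\ge p_d$ is $T(j)=\sum_{i>j}p_i$, for integers $j\ge0$. It vanishes for $j\ge d$. Let $T_0$ be the tail of $\varrho^{(0)}$, and define
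\begin{equation}\label{eq:rec}
T_{n+1}(j)=\min\Big\{\sum_ar_aT_n(j_a):\ j_a\in\mathbb Z_{\ge0},\ \sum_aj_a\le mj\Big\}.
\end{equation}
This has the form of the Bellman equation for a gambler with integer stakes and a deadline; see, e.g., Ref.~\cite{Ekhad}. The first lemma restates the known optimality of sorting~\cite{Schulman,Clivaz,Taranto}.

\begin{lem}\label{lem:rec}
After $n$ steps of any protocol, the tail of the $SL$ state is at least $T_n$. Sorting gives equality, and $\eps_n^{(i)}=T_n(id_L)$.
\end{lem}

\begin{proof}
Arrange the eigenvalues $p_ir_a$ of $\varrho\otimes\tau_R$ in $m$ columns labeled by $a$. Removing the $j_a$ largest entries of column $a$ leaves weight $r_aT(j_a)$. Hence the minimum in Eq.~\eqref{eq:rec}, evaluated on $T$, is the weight outside the $mj$ largest eigenvalues.

A projector of rank $j$ on $SL$ has rank $mj$ on $SLR$. By Ky Fan's maximum principle, the tail after any collision is therefore at least this minimum. Equality holds for all $j$ if the eigenvalues are placed in non-increasing order on the lexicographically ordered product energy basis of $SLR$. The recursion preserves order, so the first two claims follow by induction. The $i$ lowest levels of $S$ correspond to the first $id_L$ basis vectors of $SL$, which gives the last.
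\end{proof}

Taking $j_a=j$, and noting that some $j_a$ is always at most $j$, we get
\begin{equation}\label{eq:time}
r_mT_n(j)\le T_{n+1}(j)\le T_n(j).
\end{equation}
The recursion is also homogeneous, and $p_{\min}\le T_0(j)\le1$ for $j<d$. For a second input, with tails $T_n'$ and smallest eigenvalue $p'_{\min}$, it follows that
\begin{equation}\label{eq:inputs}
p_{\min}T_n'\le T_n\le T_n'/p'_{\min}.
\end{equation}

The lower bound on ratios in the next lemma is due to Raeisi and Mosca~\cite{RaeisiMosca}. The upper bound is the one that makes the recursion local.

\begin{lem}[Preservation of spacing]\label{lem:space}
Let $0<\alpha\le\gamma$, and suppose that $e^{-\gamma}\le p_{i+1}/p_i\le e^{-\alpha}$ for all $i$. Then the same holds after a sorting step. Moreover, for $j\le d$ the minimum in Eq.~\eqref{eq:rec} is attained with $\sum_aj_a=mj$ and $|j_a-j|\le1+\gamma/\alpha$.
\end{lem}

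\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_{md}$ be the sorted products $p_ir_a$. The new eigenvalues are sums of consecutive blocks of length $m$. It therefore suffices to show $e^{-\gamma}\lambda_s\le\lambda_{s+m}\le e^{-\alpha}\lambda_s$.

The interval $(e^{-\alpha}\lambda_s,\lambda_s]$ contains at most one entry of each column. It cannot contain all of $\lambda_s,\dots,\lambda_{s+m}$, which proves the upper bound.

For the lower bound, let column $a$ contribute $j_a$ of the first $s$ entries. If some $j_a=d$, then $\lambda_s\le p_dr_1$, and every entry is at least $p_dr_m\ge e^{-\gamma}\lambda_s$. Otherwise each column has a next entry $p_{j_a+1}r_a$. This is at least $e^{-\gamma}p_{j_a}r_a$ if $j_a\ge1$, and at least $e^{-\gamma}\lambda_1$ if $j_a=0$. So $m$ further entries are at least $e^{-\gamma}\lambda_s$.

Finally take $s=mj$, so that $(j_a)$ is a minimizer. If $j_a>j_{a'}$, then $p_{j_a}r_a\ge p_{j_{a'}+1}r_{a'}$, whence $\alpha(j_a-j_{a'}-1)\le\gamma$. The claim follows because $j$ is the mean of the $j_a$.
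\end{proof}

With $\alpha=\gamma$, the lemma shows that the tail of $\varrho_\gamma$ is stationary.

\section{Properties of the rate function}\label{app:h}

Put $e_a:=-\ln(mr_a)-\eta$. These numbers sum to zero and span an interval of length $\gamma$. For $b$ as in Eq.~\eqref{eq:h},
\begin{equation}\label{eq:z}
\eta-h_b(\theta)=\ln\Big(\frac1m\sum_ae^{-z_a}\Big),\qquad z_a:=e_a+\theta b_a,\qquad\sum_az_a=0.
\end{equation}

\begin{lem}\label{lem:h}
a) The function $h$ is continuous, $0\le h\le\eta$, and $\eta-h(\theta)\le(1-1/m)\theta$ for $\theta>0$.

\noindent b) On $[\gamma/2,\infty)$, $h$ is non-increasing and
\begin{equation}\label{eq:hlarge}
e^{-h(\theta)}=1-(1-e^{-\theta})\sum_{a\le m/2}\max\{r_a-e^\theta r_{m+1-a},0\}.
\end{equation}
In particular, $h(\theta)=0$ for $\theta\ge\gamma$, and $h(\theta)/(\gamma-\theta)\to v_1$ as $\theta\uparrow\gamma$.

\noindent c) One has $\bar h\le2h$, $h>0$ on $[0,\gamma)$, and $v_->0$.
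\end{lem}

\begin{proof}
a) The sum in Eq.~\eqref{eq:z} diverges as $b\to\infty$, so an optimal $b$ exists. If $z_a-z_{a'}>\theta$, then lowering $b_a$ and raising $b_{a'}$ by one reduces the sum, by strict convexity. The optimal $z_a$ therefore lie in an interval of length $\theta$. Their mean is zero, so $z_a\ge-(1-1/m)\theta$, which gives the last inequality. Jensen's inequality gives $h\le\eta$, and $b=0$ gives $h\ge0$. These bounds imply continuity at $0$. An optimal $b$ also satisfies $|b_a-b_{a'}|\le1+\gamma/\theta$. Near any $\theta>0$, $h$ is thus a maximum of finitely many continuous functions.

b) For $\theta>\gamma/2$, the last estimate and $\sum_ab_a=0$ force $b_a\in\{0,\pm1\}$, with equally many entries of each sign. A pair $b_a=1$, $b_{a'}=-1$ contributes $r_ae^{-\theta}+r_{a'}e^\theta$ to $e^{-h_b}$. This is non-decreasing for $\theta\ge\gamma/2$, which proves monotonicity. Relative to $b_a=b_{a'}=0$, the pair saves $(1-e^{-\theta})(r_a-e^\theta r_{a'})$. It is best to pair the largest with the smallest eigenvalues for as long as the saving is positive. This gives Eq.~\eqref{eq:hlarge}, which extends to $\gamma/2$ by continuity. Just below $\gamma$, exactly $\mu$ terms are positive, and each equals $r_1-e^\theta r_m$.

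c) Let $0<\theta\le\theta'$, let $b$ be optimal at $\theta'$, and put $K=\lfloor\theta'/\theta\rfloor$. Since $h_b$ is concave and $h_b(0)=0$,
\[
h(\theta)\ge h_{Kb}(\theta)=h_b(K\theta)\ge\frac{K\theta}{\theta'}h(\theta')\ge\tfrac12h(\theta').
\]
Taking $\theta'$ just below $\gamma$ shows that $h>0$ on $[0,\gamma)$. Together with a) and b), this gives $v_->0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:law}}\label{app:law}

Write $N=d_L$, $X=d_S$ and $Q=[0,X]\times[0,\infty)$. We use viscosity solutions~\cite{CEL} with Soner's boundary condition and comparison argument~\cite{Soner}. The passage to the limit follows the method of Barles and Souganidis~\cite{BS}, and $G$ is an instance of Hopf's formula~\cite{BardiEvans}.

\begin{defn}\label{def:visc}
Let $u$ be Lipschitz on $Q$, and let $\varphi$ range over $C^1(\mathbb R^2)$. We call $u$ a \emph{subsolution} if $\varphi_t\le h(\varphi_x)$ at every local maximum of $u-\varphi$ with $0<x<X$ and $t>0$. We call it a \emph{supersolution} if $\varphi_t\ge h(\varphi_x)$ at every local minimum of $u-\varphi$ relative to $Q$ with $0<x\le X$ and $t>0$. A \emph{solution} is both. The inclusion of $x=X$ in the second condition is the state constraint.
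\end{defn}

By adding a quadratic to $\varphi$, one may always assume that the extremum is strict.

\begin{lem}[Comparison]\label{lem:comp}
Let $u$ be a subsolution and $v$ a supersolution for $t<t_1$. If $u\le v$ at $x=0$ and at $t=0$, then $u\le v$ for all $t\le t_1$.
\end{lem}

\begin{proof}
Fix small $\delta,\nu>0$. For $\zeta>0$, maximize
\[
\Psi=u(x,t)-v(y,s)-\frac{(x+\delta-y)^2+(t-s)^2}{2\zeta}-\frac{\nu}{t_1-t}
\]
over $x,y\in[0,X]$, $t\in[0,t_1)$ and $s\in[0,t_1]$. The maximum is bounded below independently of $\zeta$. As $\zeta\to0$, the maximizers therefore satisfy $y-x\to\delta$ and $s-t\to0$, with $t$ bounded away from $t_1$. For small $\zeta$ we thus have $x<X$, $y>0$ and $s<t_1$.

If $x$, $t$ and $s$ were all positive, Definition~\ref{def:visc} would give
\[
\frac{t-s}\zeta+\frac\nu{(t_1-t)^2}\le h\Big(\frac{x+\delta-y}\zeta\Big)\le\frac{t-s}\zeta,
\]
which is impossible. So one of them vanishes, and $\max\Psi\le C\delta+o(1)$, where $C$ is a common Lipschitz constant. Hence $u(x,t)-v(x+\delta,t)\le C\delta+\nu/(t_1-t)$ for all $x\le X-\delta$ and $t<t_1$. Now let $\delta,\nu\to0$.
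\end{proof}

In particular, a solution is determined by its values at $x=0$ and $t=0$.

\medskip\noindent\emph{Step 1: tilted inputs.} Fix $0<\alpha\le\gamma$, and let $T_n^\alpha$ be the tails for the input $\varrho_\alpha$. By Lemma~\ref{lem:space}, the eigenvalues at every step satisfy $p_{j+1}\le T^\alpha_n(j)\le p_{j+1}/(1-e^{-\alpha})$. With $C_\alpha=-\ln(1-e^{-\alpha})$, the same lemma gives
\[
\alpha(j'-j)\le\ln T_n^\alpha(j)-\ln T_n^\alpha(j')\le\gamma(j'-j)+C_\alpha\qquad(0\le j\le j'<d).
\]
Put $w^N(j/N,n/N)=-N^{-1}\ln T^\alpha_n(j)$ for $j<d$. Extend it to $Q$ bilinearly, and constantly in $x$ on the last cell. By the last display and Eq.~\eqref{eq:time}, these functions are uniformly Lipschitz. Every subsequence thus has a further subsequence that converges locally uniformly. Any limit $w$ satisfies $w(0,t)=0$, $w(x,0)=\alpha x$ and, almost everywhere,
\begin{equation}\label{eq:lip}
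\alpha\le\partial_xw\le\gamma,\qquad0\le\partial_tw\le\ln(1/r_m).
\end{equation}

We claim that $w$ is a solution. Let $w-\varphi$ have a strict extremum at $(x_0,t_0)$, of one of the two kinds in Definition~\ref{def:visc}. Put $\theta=\varphi_x(x_0,t_0)$ and $\xi=\varphi_t(x_0,t_0)$. Equation~\eqref{eq:lip}, applied to the right of a maximum or to the left of a minimum, gives $\theta\ge\alpha>0$. Choose grid points $(j,n)$, with $j<d$, that extremize $w^N-\varphi$ over the grid in a fixed small neighborhood of $(x_0,t_0)$. By strictness, $(j,n)/N\to(x_0,t_0)$ along the subsequence.

At a maximum we have $x_0<X$. Extremality and Taylor expansion give, uniformly for bounded integers $b$,
\begin{equation}\label{eq:taylor}
T^\alpha_{n-1}(j+b)\ge T^\alpha_n(j)\,e^{\xi-\theta b+o(1)}.
\end{equation}
By Lemma~\ref{lem:space}, $T^\alpha_n(j)=\sum_ar_aT^\alpha_{n-1}(j+b_a)$ for a zero-sum vector with $|b_a|\le1+\gamma/\alpha$. Therefore $1\ge e^{\xi-h(\theta)+o(1)}$, and $\xi\le h(\theta)$.

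At a minimum, Eq.~\eqref{eq:taylor} holds with the inequality reversed. This remains true when $j+b\ge d$, since the left side then vanishes, so $x_0=X$ is covered. Insert $j_a=j+b_a$ into Eq.~\eqref{eq:rec}, with $(b_a)$ optimal for $h(\theta)$. This gives $1\le e^{\xi-h(\theta)+o(1)}$, and $\xi\ge h(\theta)$.

By Lemma~\ref{lem:comp}, all the limits coincide. So the whole sequence $w^N$ converges to a solution $W_\alpha$.

\medskip\noindent\emph{Step 2: removing the tilt.} Comparison gives $|W_\alpha-W_{\alpha'}|\le|\alpha-\alpha'|X$. Hence $W_\alpha$ converges uniformly, as $\alpha\to0$, to a function $W$ with zero boundary data that satisfies Eq.~\eqref{eq:lip} with $\alpha=0$. A strict extremum of $W-\varphi$ is a limit of extrema of $W_\alpha-\varphi$, and $h$ is continuous. So $W$ is a solution, and it is unique.

For the given input, Eq.~\eqref{eq:inputs} yields
\[
|\ln T_n(j)-\ln T_n^\alpha(j)|\le\ln(1/p_{\min})+\alpha XN+C_\alpha\qquad(j<d).
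\]
Letting first $N\to\infty$ and then $\alpha\to0$, we obtain
\begin{equation}\label{eq:conv}
-\ln T_n(j)=N\,W(j/N,n/N)+o(N),
\end{equation}
uniformly for $j<d$ and bounded $n/N$.

\medskip\noindent\emph{Step 3: the explicit bounds.} We first show that $G$ is a subsolution. Its slopes in $x$ lie in $[0,\gamma]$, so $\varphi_x\in[0,\gamma]$ at a local maximum of $G-\varphi$. Since $G$ is homogeneous of degree one, differentiating along the ray through that point gives
\[
x\varphi_x+t\varphi_t=G(x,t)\le x\varphi_x+t\,h(\varphi_x).
\]
Thus $\varphi_t\le h(\varphi_x)$. As $G$ vanishes at $x=0$ and at $t=0$, comparison gives $G\le W$.

For $\theta\ge0$, the function $\theta x+t\bar h(\theta)$ is a supersolution. Indeed, at a local minimum, including one at $x=X$, we have $\varphi_x\ge\theta$ and $\varphi_t=\bar h(\theta)\ge h(\varphi_x)$. Hence $W\le\bar G$, and Lemma~\ref{lem:h}~c) completes Eq.~\eqref{eq:sandwich}. Since $\bar h=h$ at $0$ and on $[\gamma/2,\gamma]$, we have $W=G$ whenever a minimizer lies in this set.

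For $t<X/v_+$, $G$ is itself a supersolution. At a local minimum of $G-\varphi$, choose a minimizer $\theta$ in Eq.~\eqref{eq:G}. Then $\theta x+th(\theta)-\varphi$ has a local minimum at the same point, so $\varphi_t=h(\theta)$. If $x<X$, then also $\varphi_x=\theta$. If $x=X$, the definition of $v_+$ allows us to choose $\theta=0$, and $\varphi_t=\eta\ge h(\varphi_x)$. Therefore $W=G$ for $t\le X/v_+$. This proves ii).

\medskip\noindent\emph{Step 4: late times.} For $t\ge X/v_-$ we have $G(x,t)=\gamma x$, and so $W(x,t)=\gamma x$. Let $n\ge n_1:=\lceil XN/v_-\rceil$. Equations~\eqref{eq:time} and~\eqref{eq:inputs}, the latter with the stationary input $\varrho_\gamma$, give
\[
p_{\min}(1-e^{-\gamma})e^{-\gamma j}\le T_n(j)\le T_{n_1}(j)=e^{-\gamma j+o(N)}\qquad(j<d).
\]
So Eq.~\eqref{eq:conv} is uniform in all $n$, and Lemma~\ref{lem:rec} gives i). \qed

\medskip\noindent\emph{Proof of Corollary~\ref{cor:memory}.} By the definition of $v_+$, $G(1,t)=\eta t$ exactly when $t\le1/v_+$. This settles the range $t\le X/v_+$, where $W=G$. A Lipschitz viscosity solution satisfies its equation almost everywhere~\cite{CEL}, so $\partial_tW\le\eta$. The strict inequality $W(1,t)<\eta t$ at $t=X/v_+$ therefore persists at later times. \qed

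\section{Proof of Theorem~\ref{thm:cutoff}}\label{app:cutoff}

The hypothesis $\varrho^{(0)}\prec\varrho_\gamma$ says that $T_0$ dominates the stationary tail of $\varrho_\gamma$, so $\eps_n\ge\eps^*$. For thermal inputs it holds when $\ell$ is large. Their largest eigenvalue $p_{\max}$ is exponentially small in $\ell$, while $\ln(1/p_{\min})=O(\ell)$. Hence $T_0(j)\ge\max\{1-jp_{\max},p_{\min}\}\ge e^{-\gamma j}$ for $j<d$.

We have $G(1,t)=\gamma$ exactly when $t\ge1/v_-$, so Eq.~\eqref{eq:sandwich} gives $1/(2v_-)\le t_*\le1/v_-$. The other bounds in Eq.~\eqref{eq:tstar} follow from $\gamma\le\theta+t_*\bar h(\theta)$, at $\theta=0$ and as $\theta\uparrow\gamma$. The case $t<t_*$ is immediate from Theorem~\ref{thm:law}.

Now let $t>t_*$, and put $\Delta(x,t)=\gamma x-W(x,t)$. This is non-negative and non-decreasing in $x$. We find a region where $\Delta$ vanishes, and then follow a random walk that stays inside it.

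\medskip\noindent\emph{Step 1: $\Delta(x_1,t)=0$ for some $x_1\in(1,X)$.} Use Eq.~\eqref{eq:G} for negative arguments too. The function $\gamma+G(x-1,s)$ is a subsolution, by the argument given for $G$. It vanishes at $x=0$, and at $s=0$ it equals $\gamma\min\{x,1\}\le W(x,t_*)$. By comparison, $W(x,t_*+s)\ge\gamma+G(x-1,s)$. The right side equals $\gamma x$ for $x\le1+v_-s$.

\medskip\noindent\emph{Step 2: $\Delta(x_0,t-s)=0$ whenever $0\le s\le t$ and $0\le x_0<x_1-v_1s$.} Suppose not, and take $\theta\in[\gamma/2,\gamma)$ with $(\gamma-\theta)X\le\Delta(x_0,t-s)$. The function
\[
(x,s')\mapsto\gamma x-(\gamma-\theta)(x-x_0)+s'h(\theta)
\]
is a supersolution, because $h(\theta)=\bar h(\theta)$. It dominates $W(x,t-s+s')$ at $x=0$, and also at $s'=0$ by the monotonicity of $\Delta$. Comparison gives
\[
\Delta(x_1,t)\ge(\gamma-\theta)(x_1-x_0)-s\,h(\theta).
\]
By Lemma~\ref{lem:h}~b), this is positive for $\theta$ close to $\gamma$, contradicting Step 1. Since $\Delta(x,0)>0$ for $x>0$, it also follows that $v_1t\ge x_1$.

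\medskip\noindent\emph{Step 3: the prefactor.} Let $b_a=1$ on $\mu$ indices with $r_a=r_1$, let $b_a=-1$ on $\mu$ indices with $r_a=r_m$, and let $b_a=0$ otherwise. Then $\pi_a=r_ae^{-\gamma b_a}$ is a probability vector with $\sum_a\pi_ab_a=-v_1$. For $F_n(j)=e^{\gamma j}T_n(j)$, Eq.~\eqref{eq:rec} gives
\begin{equation}\label{eq:walk}
F_n(0)=1,\qquad F_n(j)\le\sum_a\pi_aF_{n-1}(j+b_a)\quad(j\ge1).
\end{equation}
Let $J_i$ be the random walk that starts at $N$ and takes the step $b_a$ with probability $\pi_a$. Put $\delta=(x_1-1)/2$. Stop at the first time $I$ at which $J_I=0$ or $J_I>(1+\delta)N-v_1I$. For large $N$ we have $I\le(1+\delta)N/v_1+1<\min\{n,tN\}$. Iterating Eq.~\eqref{eq:walk} gives $F_n(N)\le\mathbb E\,F_{n-I}(J_I)$.

By Hoeffding's inequality and a union bound, the second stopping condition occurs with probability at most $n\exp[-\delta^2N^2/(2n)]$. In that event $J_I\le(1+\delta)N-v_1I+2$, so $\Delta(J_I/N,t-I/N)=0$ by Step 2. Equation~\eqref{eq:conv} then gives $F_{n-I}(J_I)\le e^{o(N)}$, uniformly. Hence $F_n(N)\le1+e^{-cN}$ for some $c>0$ and large $N$. Since $\eps_n=e^{-\gamma N}F_n(N)$ and $\eps^*=e^{-\gamma N}[1-O(e^{-\gamma N})]$, the theorem follows. \qed

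\section{Qubit machines}\label{app:qubit}

For $\kappa$ qubits, $\gamma=\kappa\omega$ and $\eta=\kappa\ln\cosh(\omega/2)$. The $e_a$ take the values $\omega(w-\kappa/2)$, $w=0,\dots,\kappa$, with multiplicities $\binom\kappa w$. Put $c=\eta/\gamma$. The last claim of Corollary~\ref{cor:qubit} follows from $t_*\ge1/v_1\ge1/r_1$.

\medskip\noindent\emph{The case $\kappa\le4$.} It suffices to show that $\eta-h(\theta)\le c\theta$ on $(0,\gamma]$. The minimum defining $G$ is then attained at $0$ or $\gamma$, so $W=\min\{\gamma x,\eta t\}$.

We take $b_a$ to be an odd function of $e_a$. By Eq.~\eqref{eq:z}, $g_b(\theta):=\eta-h_b(\theta)$ is then the logarithm of the mean of $\cosh z_a$. It is convex in $\theta$, so the inequality $g_b(\theta)\le c\theta$ need only be checked at the ends of an interval.

For $\theta\le\omega$, rounding $-e_a/\theta$ gives $|z_a|\le\theta/2$, and $\ln\cosh(\theta/2)\le c\theta$ by convexity. This settles $\kappa=1$. Let $b^\circ$ be $+1$ on the lowest level, $-1$ on the highest, and zero elsewhere. Then $g_{b^\circ}(\gamma)=\eta=c\gamma$. For $\kappa=2,3$ it gives $|z_a|\le\omega/2$ at $\theta=\omega$, which covers $[\omega,\gamma]$.

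For $\kappa=4$, use $b=-e/\omega$ on $[\omega,4\omega/3]$, then $b=-\operatorname{sgn}e$ on $[4\omega/3,2\omega]$, and $b^\circ$ on $[2\omega,4\omega]$. The remaining endpoints are as follows.
\begin{itemize}
\item At $\theta=\omega$, the first vector gives $z=0$.
\item At $\theta=4\omega/3$, the first two give $|z_a|=|e_a|/3$, so $g_b=4\ln\cosh(\omega/6)\le c\theta$.
\item At $\theta=2\omega$, the last two give $|z_a|=0$ and $|z_a|=\omega$ equally often, so $g_b=2\ln\cosh(\omega/2)=c\theta$.
\end{itemize}

\noindent\emph{The case $\kappa\ge5$.} Take $\theta=(\kappa-2)\omega\ge\gamma/2$ and put $q=e^{-\omega}$. Only the first term in Eq.~\eqref{eq:hlarge} is positive, so
\[
1-e^{-h(\theta)}=\frac{(1-q^{\kappa-2})(1-q^2)}{(1+q)^\kappa},\qquad\text{whereas}\qquad
1-e^{-c(\gamma-\theta)}=\frac{(1-q)^2}{(1+q)^2}.
\]
The ratio of these two quantities is $(1+q+\dots+q^{\kappa-3})/(1+q)^{\kappa-3}<1$. Thus $h(\theta)<c(\gamma-\theta)$. Since $\bar h(\theta)=h(\theta)$, we obtain $t_*\ge(\gamma-\theta)/h(\theta)>1/c$. \qed

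\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

i) Put $u_n(j)=c\,(e^{-\theta j-nh(\theta)}-e^{-\theta d})/(1-e^{-\theta d})$. For either choice of $c$, we have $u_0(j)\le T_0(j)$ for all $j\ge0$. If $\sum_aj_a\le mj$, then Eq.~\eqref{eq:h} gives $\sum_ar_ae^{-\theta j_a}\ge e^{-\theta j-h(\theta)}$. Induction with Eq.~\eqref{eq:rec} yields $u_n\le T_n$.

ii) The spectrum of $\varrho^{(0)}\otimes\tau_R^{\otimes(n+1)}$ consists of $m$ rescaled copies of that of $\varrho^{(0)}\otimes\tau_R^{\otimes n}$. Hence
\[
\Lambda_{n+1}(x)=\min\Big\{\sum_ar_a\Lambda_n(x_a):\ x_a\in[0,d],\ \sum_ax_a\le mx\Big\}.
\]
This is Eq.~\eqref{eq:rec} without the integrality constraint, so $\Lambda_n\le T_n$.

We show by induction that $T_n(j)\le\Lambda_n(j-n)$ for $j\ge n$, with $\Lambda_n=0$ beyond $d$. The case $n=0$ is an equality. For $j\ge n+1$, take $(x_a)$ optimal for $\Lambda_{n+1}(j-n-1)$ and set $j_a=\lceil x_a\rceil+n$. Then $\sum_aj_a\le mj$, and
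\[
T_{n+1}(j)\le\sum_ar_aT_n(j_a)\le\sum_ar_a\Lambda_n(x_a)=\Lambda_{n+1}(j-n-1).
\]

iii) For the maximally mixed input, $\Lambda_n(sd)=B_n(s)$, where $B_n(s)$ is the weight of $\tau_R^{\otimes n}$ outside the largest fraction $s$ of its eigenvalues. For any input, $p_{\min}B_n(s)\le\Lambda_n(sd)\le B_n(s)$, since this holds at $n=0$ and the recursion preserves it. By ii), it remains to evaluate $B_n(s_n)$ for $s_n\to1/d_S$. This is the standard second-order argument of hypothesis testing~\cite{Strassen}.

The eigenvalue labeled by $(a_1,\dots,a_n)$ is $m^{-n}e^{-n\eta-Y}$, with $Y=\sum_ie_{a_i}$. Apply the central limit theorem to uniformly distributed labels. It shows that the largest fraction $s_n$ is cut off at $y_n=\sigma\sqrt n\,[\Phi^{-1}(1/d_S)+o(1)]$. All remaining labels have $Y\ge y_n$, so $B_n(s_n)\le e^{-n\eta-y_n}$. For each $\delta>0$ and large $n$, at least a fraction $c_\delta>0$ of all labels has $y_n<Y\le y_n+\delta\sqrt n$. So $B_n(s_n)\ge c_\delta\,e^{-n\eta-y_n-\delta\sqrt n}$. Letting $\delta\to0$ proves the claim. \qed

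\end{document}
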